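\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Aligned velocity ellipsoids without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical theorem of Eddington links the orientation of the velocity ellipsoid of a stationary stellar system to the separability of its potential. It has been debated whether exact alignment of the second velocity moments with a separable coordinate system, everywhere and with unequal axes, forces the potential to separate. We prove that it does not.

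In a harmonic potential with commensurable frequencies, in any dimension, the principal axes can be prescribed by any polynomial tensor field that has one unavoidable symmetry and satisfies a genericity condition. In particular, spherical alignment occurs in triaxial potentials.

We also exhibit a partially separable polynomial potential which is not of St\"ackel type in any orthogonal coordinates, and which carries positive analytic steady states aligned with spherical, with cylindrical and with spheroidal coordinates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: aligned stellar systems}

\subsection{Background}
A stationary population of stars moving in a potential $U$ is described by a non-negative first integral $f(x,v)$ of the Hamiltonian
\begin{equation}
H=\tfrac12|v|^2+U(x).
\end{equation}
What is usually measured is not $f$, but its density and its tensor of second moments,
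\begin{equation}\label{eq:moments}
\rho_f(x)=\int f\,\rd v,\qquad \bs P_f(x)=\int v\otimes v\,f\,\rd v .
\end{equation}
When the mean velocity vanishes, $\bs P_f/\rho_f$ defines the \textit{velocity ellipsoid}. One would like to know what the directions of its axes reveal about $U$.

Suppose that the Hamilton--Jacobi (HJ) equation separates in orthogonal coordinates, that is, $U$ is a \textit{St\"ackel potential}. The separation constants are quadratic first integrals, even in each velocity component. For any function $f$ of these integrals, $\bs P_f$ is therefore diagonal in the coordinate frame. In 1915, Eddington \cite{Edd} proved a converse for velocity distributions of Gaussian type: if the axes are unequal and normal to a triply orthogonal system of surfaces, then the surfaces are confocal quadrics and the potential is separable. The theory was developed further by Chandrasekhar \cite{Cha} and Lynden-Bell \cite{LB}.

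Real velocity distributions are not Gaussian, and this leads to the following question.

\medskip
\noindent\textbf{The alignment problem.} \textit{Fix a separable orthogonal coordinate system of $\RR^3$, for instance the spherical one. Let $f$ be a steady state whose tensor $\bs P_f$ is everywhere diagonal in these coordinates, with three distinct eigenvalues at almost every point of its support. Must $U$ separate in these coordinates? Must it at least be a St\"ackel potential?}
\medskip

The velocity ellipsoid of the Galactic halo is observed to be very nearly spherically aligned. Smith, Evans and An \cite{SEA} stated that exact spherical alignment forces a spherical potential, and used this to constrain the shape of the dark halo. Binney and McMillan \cite{BM} objected. They found numerically an almost radial orientation in part of a flattened model, and pointed out that in a general potential the orientation depends on $f$ as well as on $U$. An and Evans \cite{AE} and Evans et al.\ \cite{Eetal} then obtained a positive answer under a stronger hypothesis, namely that the even part of $f$ is invariant under the reversal of each velocity component separately. The question also bears on Cappellari's widely used Jeans models \cite{Cap08,Cap20}, which postulate cylindrical or spherical alignment in non-separable potentials.

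To our knowledge, the problem as stated, with a hypothesis on the second moments only, has remained open: the positive results use the extra symmetry, while the evidence against is numerical and approximate.

\subsection{Main results}
We answer both parts of the alignment problem in the negative, by two different constructions.

The first one relies on resonance. Theorem \ref{th:res} shows that in a harmonic potential with commensurable frequencies the axes of the velocity ellipsoid can be prescribed almost at will, by means of a polynomial tensor field. Thus exact spherical alignment is compatible with a fully triaxial potential, for a dense set of axis ratios (Corollary \ref{cor:tri}).

Harmonic potentials still separate in Cartesian coordinates. The second construction removes this feature, and relies on \textit{partial} separability. We consider an axisymmetric quartic potential for which the azimuth separates, but which is not of St\"ackel type in any orthogonal coordinates. Theorem \ref{th:axi} shows that it admits steady states aligned with every polynomial frame that shares its symmetries. The spherical, cylindrical and spheroidal frames are all realized in this one potential.

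In both theorems the alignment is exact and global. The distribution function can be taken either real analytic, everywhere positive and rapidly decreasing, or compactly supported and of any prescribed finite smoothness. The compactly supported examples live in potentials generated by a finite positive mass. As in the problem itself, $f$ describes a population moving in a given potential; we do not claim that it generates that potential.

Proposition \ref{pr:four} shows that the counterexamples cannot be pushed to the next order: if the fourth moments are aligned too, the potential separates.

Section \ref{sec:2} fixes the definitions and reduces the problem to a linear one. Sections \ref{sec:3} and \ref{sec:4} contain the two constructions, and Section \ref{sec:5} treats fourth moments. Section \ref{sec:6} gives examples, one of which can be checked by hand. Section \ref{sec:7} lists some remaining questions.

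\section{Preliminaries on steady states}\label{sec:2}

\subsection{Basic notions}
We work in $\RR^n$, $n\ge2$.

\begin{definition}
A steady state of a smooth potential $U$ is a non-negative function $f\in C^1(\RR^{2n})$ with $\{f,H\}=0$, such that $f$ and its first derivatives decay faster than any power of $|v|$, locally uniformly in $x$.
\end{definition}

We use the notation \eqref{eq:moments} also for solutions that change sign. Multiplying $\{f,H\}=0$ by $v$ and integrating gives the Jeans equation
\begin{equation}\label{eq:jeans}
\operatorname{div}\bs P_f+\rho_f\nabla U=0 .
\end{equation}

Let $q$ be orthogonal coordinates, so that $H=\frac12\sum_l g^l(q)p_l^2+U$. For $i\ne j$ put
\begin{equation}\label{eq:S}
\gamma_{ij}=\partial_i\log g^j,\qquad S_{ij}=\partial_i\partial_j-\gamma_{ij}\partial_j-\gamma_{ji}\partial_i .
\end{equation}
By Levi-Civita's criterion \cite{LC,Ben97}, the HJ equation separates in $q$ if and only if $S_{ij}g^l=0$ and $S_{ij}U=0$ for all $i\neq j$ and all $l$. We call the coordinates \textit{separable} if the conditions on the $g^l$ hold. We also recall that, if the HJ equation separates in orthogonal coordinates on some open set, there is a Killing tensor $\bs K$ with simple eigenvalues such that $\bs K\,\rd U$ is closed on that set \cite{Ben97}.

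\subsection{Frames}
We describe a field of orthogonal axes as the eigenframe of a symmetric tensor field $\bs K$ with polynomial entries, whose eigenvalues are simple at some point.

\begin{definition}
A steady state $f$ is aligned with $\bs K$ if $[\bs P_f,\bs K]=0$ at every point. It is non-degenerate if $\bs P_f$ has simple eigenvalues almost everywhere in $\{\rho_f>0\}$.
\end{definition}

In $\RR^3$ we denote cylindrical coordinates by $(R,\varphi,z)$, and set
\[
r=|x|,\qquad s=R^2,\qquad \xi=e_z\times x,\qquad L=\xi\cdot v=Rv_\varphi .
\]
The spherical and cylindrical frames are the eigenframes of
\begin{equation}\label{eq:frames}
\bs K_{\rm sph}=r^2\bs I-x\otimes x+\xi\otimes\xi,\qquad \bs K_{\rm cyl}=\xi\otimes\xi-e_z\otimes e_z .
\end{equation}
The prolate and oblate spheroidal frames are those of $\bs K_{\rm sph}+c\,e_z\otimes e_z$, $c\ne0$.

\subsection{Polynomial states}
Let $U$ be a polynomial with $U\ge c|x|^2$ for some $c>0$. We fix one of the two \textit{weights}
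\begin{equation}\label{eq:weights}
w(H)=e^{-H}\qquad\text{or}\qquad w(H)=(1-H)_+^{\nu},\quad \nu\in\ZZ,\ \nu\ge2 .
\end{equation}
In the first case set $\Omega=\RR^n$ and $\varpi=e^{-U}$. In the second, set $\Omega=\{U<1\}$ and $\varpi=(1-U)^{\nu+n/2}$.

\begin{definition}
A polynomial state is a steady state $f=w(H)g$, where $g$ is a polynomial first integral which is even in $v$ and everywhere positive.
\end{definition}

Such a state has zero mean velocity, and $\{\rho_f>0\}=\Omega$. The next lemma allows us to ignore positivity.

\begin{lemma}\label{lm:pos}
Let $g$ be a polynomial first integral, even in $v$.

(i) The tensor $\bs P_{wg}$ vanishes outside $\Omega$, and $\varpi^{-1}\bs P_{wg}$ is polynomial on $\Omega$. If $U$ is quadratic, its degree is at most $\deg g+2$.

(ii) Suppose that $[\bs P_{wg},\bs K]=0$ everywhere and that $\bs P_{wg}$ has simple eigenvalues at one point. Then there is a non-degenerate polynomial state aligned with $\bs K$.
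\end{lemma}

\begin{proof}
The integral $\int v^\beta w(H)\,\rd v$ equals $c_\beta e^{-U}$ or $c_\beta(1-U)_+^{\nu+(n+|\beta|)/2}$, and $c_\beta=0$ for odd $|\beta|$. This gives (i).

For large $C$ and $m$, the first integral $\tilde g=g+C(1+H)^m$ is positive. The added term changes $\bs P_{wg}$ by a scalar tensor, so it affects neither the commutator nor the differences of the eigenvalues. The discriminant of $\varpi^{-1}\bs P_{w\tilde g}$ is then a non-zero polynomial, which proves (ii).
\end{proof}

\section{Resonant potentials and prescribed frames}\label{sec:3}

Let $\omega_1,\dots,\omega_n$ be positive integers with greatest common divisor $1$, and
\begin{equation}\label{eq:osc}
U=\tfrac12\sum_{j}\omega_j^2x_j^2,\qquad \iota=\operatorname{diag}\big((-1)^{\omega_1},\dots,(-1)^{\omega_n}\big).
\end{equation}
Every harmonic potential with commensurable frequencies takes this form after a dilation. The flow is $2\pi$-periodic, and its time-$\pi$ map is $(x,v)\mapsto(\iota x,\iota v)$. Hence every first integral $f$ satisfies
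\begin{equation}\label{eq:iota}
\bs P_f(\iota x)=\iota\,\bs P_f(x)\,\iota .
\end{equation}

\subsection{The space of second moments}
Put $N=n(n-1)/2$ and $D_m=m^n/(2\,n!)$. Since some $\omega_j$ is odd, the number of multi-indices $d$ with $|d|\le m$ and a given parity of $\omega\cdot d$ is $D_m+O(m^{n-1})$.

Let $\mathcal M_m$ be the vector space of the tensors $\bs P_{wg}$, where $g$ runs over the polynomial first integrals of degree at most $m$ that are even in $v$. Alignment imposes $N$ functional conditions. The following count shows that there is room for one more.

\begin{lemma}\label{lm:count}
$\dim\mathcal M_m\ge (N+1)D_m-O(m^{n-1})$.
\end{lemma}

\begin{proof}
Let $\Lambda=\ZZ^n\cap\omega^\perp$. For $\omega\cdot d$ even, let $\Lambda_d$ be the set of $k\in\Lambda$ with $k\equiv d \pmod 2$. It contains $d-(\omega\cdot d)e$, where $e\in\ZZ^n$ and $\omega\cdot e=1$. So it is a coset of $2\Lambda$, and is Zariski dense in $\omega^\perp$.

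A polynomial
\begin{equation}\label{eq:quad}
a_0+\sum_{i<j}a_{ij}k_ik_j
\end{equation}
that vanishes on $\omega^\perp$ is zero. Indeed, $a_0=0$, and the quadratic part is a product $(\omega\cdot k)(b\cdot k)$ whose diagonal coefficients $\omega_ib_i$ vanish. Hence some finite subset of $\Lambda_d$ lies in the zero set of no non-zero polynomial \eqref{eq:quad}. There are finitely many cosets $\Lambda_d$, so we can choose all these subsets in a cube $|k_j|\le d_0$, with $d_0\ge1$.

Let $\mathcal T_m$ be the span of the monomials
\begin{equation}\label{eq:test}
x^d,\qquad x^{d}\,\frac{v_iv_j}{x_ix_j}\quad(i<j),
\end{equation}
where $|d|\le m$, $\omega\cdot d$ is even and all $d_j\ge d_0$. Its dimension is $(N+1)D_m+O(m^{n-1})$. For $h\in\mathcal T_m$, the time average $\bar h$ is a polynomial first integral of degree at most $m$. It is even in $v$, by reversibility.

We claim that $\bar h=0$ implies $h=0$. Averaging preserves the degree in each pair $(x_j,v_j)$, so we may assume that $h$ involves a single $d$. Write $x_j=\ell_j\cos\theta_j$ and $v_j=-\omega_j\ell_j\sin\theta_j$, so that $\dot\theta=\omega$. Then
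\[
x^{d}\,\frac{v_iv_j}{x_ix_j}=\frac{\omega_i\omega_j}{d_id_j}\,\partial_{\theta_i}\partial_{\theta_j}x^d,
\qquad x^d=\ell^d\sum_k c_{d,k}\,e^{\mathrm{i}k\cdot\theta},
\]
where the sum is over $k\equiv d\pmod 2$ with $|k_j|\le d_j$, and $c_{d,k}>0$. Thus the $k$-th Fourier coefficient of $h$ is $\ell^dc_{d,k}$ times a polynomial \eqref{eq:quad}, which is non-zero if $h\neq0$. Averaging retains exactly the terms with $k\in\Lambda_d$, and the claim follows from the choice of $d_0$.

Finally, suppose that $\bs P_{w\bar h}=0$. By \eqref{eq:jeans}, $\rho_{w\bar h}=0$ as well. In view of the form \eqref{eq:test} of $h$, and since the flow preserves the measure $w(H)\,\rd x\,\rd v$,
\[
0=\iint h\,\bar h\,w(H)\,\rd x\,\rd v=\iint \bar h^2\,w(H)\,\rd x\,\rd v .
\]
So $\bar h=0$ and $h=0$. The map $h\mapsto\bs P_{w\bar h}$ therefore embeds $\mathcal T_m$ into $\mathcal M_m$.
\end{proof}

\subsection{Construction of aligned states}

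\begin{theorem}[Resonant potentials]\label{th:res}
Let $U$ be given by \eqref{eq:osc}, and let $\bs K$ be a symmetric polynomial tensor field such that

(i) $\bs K(\iota x)=\iota\bs K(x)\iota$;

(ii) the vectors $\nabla U,\bs K\nabla U,\dots,\bs K^{n-1}\nabla U$ are independent at some point.

\noindent Then, for each weight \eqref{eq:weights}, there is a non-degenerate polynomial state aligned with $\bs K$.
\end{theorem}

\begin{proof}
For $\bs P\in\mathcal M_m$, the matrix $\varpi^{-1}[\bs P,\bs K]$ is skew-symmetric and polynomial of degree at most $m+2+\deg\bs K$. By (i) and \eqref{eq:iota}, each of its $N$ independent entries has a fixed parity under $\iota$. These matrices thus lie in a space of dimension $ND_m+O(m^{n-1})$. By Lemma \ref{lm:count}, the subspace $\mathcal M_m'=\{\bs P\in\mathcal M_m:[\bs P,\bs K]=0\}$ satisfies
\begin{equation}\label{eq:big}
\dim\mathcal M'_m\ge D_m-O(m^{n-1}).
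\end{equation}

Condition (ii) is the non-vanishing of a polynomial, so it holds on a ball $B\subset\Omega$. There $\bs K$ has simple eigenvalues and an analytic orthonormal eigenframe $E_1,\dots,E_n$, and $E_aU\ne0$ for every $a$. Each $\bs P\in\mathcal M_m'$ has the form $\sum_aP_a\,E_a\otimes E_a$ on $B$, with analytic $P_a$. We show that each of the subspaces
\[
\mathcal M_m^{ab}=\{\bs P\in\mathcal M'_m: P_a=P_b\text{ on }B\},\qquad a\ne b,
\]
has dimension $O(m^{n-1})$.

We may take $(a,b)=(1,2)$. Set $X_a=E_a/(E_aU)$. The $E_a$-component of \eqref{eq:jeans} reads $X_aP_a+\sum_bc_{ab}P_b=-\rho$, with analytic coefficients $c_{ab}$ independent of $\bs P$. Subtracting the first of these equations from the others, and using $P_1=P_2$, we get
\begin{equation}\label{eq:CK}
(X_2-X_1)P_2=\sum_{b\ge2}c'_{2b}P_b,\qquad X_aP_a-X_1P_2=\sum_{b\ge2}c'_{ab}P_b\quad(a\ge3).
\end{equation}
Choose a hyperplane $\Pi$ through the centre of $B$, transversal there to $X_2-X_1$ and to $X_3,\dots,X_n$. The matrix multiplying the normal derivatives in \eqref{eq:CK} is triangular, and invertible near the centre. If $\bs P$ vanishes on $\Pi\cap B$, it follows by repeated differentiation that the Taylor series of all the $P_a$ at the centre vanish, so $\bs P=0$. Hence $\bs P\mapsto\varpi^{-1}\bs P|_\Pi$ embeds $\mathcal M_m^{12}$ into a space of polynomial matrices of degree at most $m+2$ in $n-1$ variables. This gives the required bound.

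By \eqref{eq:big}, for large $m$ all the $\mathcal M_m^{ab}$ are proper subspaces of $\mathcal M'_m$. Pick $\bs P\in\mathcal M'_m$ outside their union. The analytic function $\prod_{a<b}(P_a-P_b)$ is not identically zero on $B$, and Lemma \ref{lm:pos} applies.
\end{proof}

\begin{remark}
By \eqref{eq:iota}, the axes of a non-degenerate state are necessarily invariant under $\iota$. Resonance is needed too. If the frequencies are rationally independent, every steady state is a function of the $n$ partial energies, and is therefore aligned with the Cartesian frame.
\end{remark}

\section{Partial separability and non-St\"ackel potentials}\label{sec:4}

\subsection{A partially separable quartic potential}
In this section $n=3$ and
\begin{equation}\label{eq:U}
U=\tfrac12(R^2+z^2)+\tfrac14(R^4+6R^2z^2+z^4).
\end{equation}
Its Laplacian $3+7R^2+9z^2$ is positive. The HJ equation splits into a block in $\varphi$ and a block in $(R,z)$, coupled by the separation constant $L^2$. The second block is the well-known integrable quartic system of type $1{:}6{:}1$ with an inverse-square term \cite{Hie,CMV}. Its additional integral is
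\begin{equation}\label{eq:J}
J=(v_Rv_z+W)^2+v_\varphi^2\,(v_z^2+2sz^2),\qquad W=Rz(1+r^2).
\end{equation}
To check this, note that $\partial_RW=\partial_zU$ and $\partial_zW=\partial_RU$, so the time derivative of $v_Rv_z+W$ is $L^2v_z/R^3$. Hence
\[
\dot J=2L^2v_z\big(W/R^3-\partial_zU/R^2+2z\big)=0 .
\]
The function $J$ is polynomial in $(x,v)$. Indeed, if $x_\perp$ and $v_\perp$ are the horizontal projections, then $J=|v_zv_\perp+z(1+r^2)x_\perp|^2+2z^2L^2$.

\begin{proposition}\label{pr:nonS}
For the potential \eqref{eq:U}, the only Killing tensors $\bs K$ with $\bs K\,\rd U$ closed are $a\bs I+b\,\xi\otimes\xi$, with $a,b\in\RR$. Consequently, the HJ equation does not separate in any orthogonal coordinates, even locally.
\end{proposition}

The proof is a computation, given in Appendix \ref{ap:A}.

\subsection{Moments as differential operators}
We look for states of the form
\begin{equation}\label{eq:ansatz}
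f=\sum_{k\ge1}h_k(H,L^2)\,J^k ,
\end{equation}
where the sum is finite and each $h_k$ is $w(H)$ times a polynomial in $H$ and $L^2$. Such an $f$ is even in $v$, and also in $v_\varphi$ alone, so $P_{R\varphi}=P_{z\varphi}=0$. The remaining two axes are determined by the pair
\begin{equation}
T(f)=\Big(\frac{P_{Rz}}{Rz},\ P_{RR}-P_{zz}\Big).
\end{equation}
We shall express $T(f)$ through differential operators acting on free functions of two variables, which correspond to the two separation constants $H$ and $L^2$.

Put $\eta^2=v_R^2+v_z^2$. For $h$ as above, define functions of the independent variables $(u,s)$ by
\[
\mu_{a,b}[h]=\int\eta^{2a}v_\varphi^{2b}\;h\big(u+\tfrac12|v|^2,\,sv_\varphi^2\big)\,\rd v .
\]
For the second weight we restrict to $u<1$. Integration by parts in $\eta$ and in $v_\varphi$ gives
\[
\partial_u\mu_{a+1,b}=-(2a+2)\mu_{a,b},\qquad \partial_u\mu_{a,b+1}=-(2s\partial_s+2b+1)\mu_{a,b}.
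\]
Together these yield $(2a+2)\mu_{a,b+1}=(2s\partial_s+2b+1)\mu_{a+1,b}$. Consequently, for $a+b\le m$,
\begin{equation}\label{eq:D}
\mu_{a,b}=\Delta^m_{a,b}\,\mu_{m,0},\qquad
\Delta^m_{a,b}=\frac{a!}{2^{m-a}\,m!}\,(-\partial_u)^{m-a-b}\prod_{j=0}^{b-1}(2s\partial_s+2j+1).
\end{equation}

Let $\mathcal A=\RR[s,z^2]$, and identify $\mathcal R=\RR[u,s]$ with a subring of $\mathcal A$ by setting $u=U$. The element $\zeta=z^2$ satisfies
\begin{equation}\label{eq:zeta}
\zeta^2+(6s+2)\zeta+s^2+2s-4u=0 ,
\end{equation}
and $\mathcal A=\mathcal R\oplus\mathcal Rz^2$. Accordingly, we write a pair $(\alpha_1+\alpha_2z^2,\ \beta_1+\beta_2z^2)$ as the column $(\alpha_1,\alpha_2,\beta_1,\beta_2)^T$.

Expand $J^k$ using \eqref{eq:J}. Odd powers of $W$ come with odd powers of $v_Rv_z$. Therefore the mean of
\[
\Big(\frac{v_Rv_z}{Rz},\ v_R^2-v_z^2\Big)J^k
\]
over the circle of radius $\eta$ in the $(v_R,v_z)$-plane is $\sum_{a+b\le2k+1}t_{k,a,b}\,\eta^{2a}v_\varphi^{2b}$, with coefficients $t_{k,a,b}\in\mathcal A^2=\mathcal R^4$. By \eqref{eq:D},
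\begin{equation}\label{eq:Dk}
T(hJ^k)=\mathcal D_k\,\mu_{2k+1,0}[h],\qquad \mathcal D_k=\sum_{a,b}t_{k,a,b}\,\Delta^{2k+1}_{a,b}.
\end{equation}
Here $\mathcal D_k$ is a column of four elements of the Weyl algebra $\mathbb A$, the ring of differential operators in $(u,s)$ with polynomial coefficients. It does not depend on the weight.

\begin{lemma}\label{lm:rank}
Let $\mathcal B=(\mathcal B_1,\dots,\mathcal B_4)$ be a row with entries in $\mathbb A$, such that $\mathcal B\mathcal D_k=0$ for all $k\ge1$. Then $\mathcal B_1=\mathcal B_2=\mathcal B_3=0$.
\end{lemma}

\begin{proof}
Apply the identities $\mathcal B\mathcal D_k=0$ to the functions $s^{-1/2}\psi(u)$, with $s>0$ and $\psi\in e^{-u}\RR[u]$. Since $(2s\partial_s+1)s^{-1/2}=0$, only the terms with $b=0$ contribute. These are obtained by replacing $J$ with $(v_Rv_z+W)^2$. Put
\[
Z=W/(Rz)=1+s+z^2,\qquad Y=W^2=sz^2Z^2 .
\]
The second member of the pair $t_{k,a,0}$ vanishes, by the symmetry $v_R\leftrightarrow v_z$. The first member is a non-zero multiple of $ZY^{k-a/2}$ for $a=2,4,\dots,2k$, and is zero otherwise. The operator $\partial_u$ is bijective on $e^{-u}\RR[u]$. By induction on $k$, the span of the pairs $\mathcal D_k(s^{-1/2}\psi)$ therefore contains
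\begin{equation}\label{eq:span}
\big(s^{-1/2}e^{-u}Z\,p(u,Y),\ 0\big)\qquad\text{for every polynomial }p .
\end{equation}

Near $(u,s)=(2,0)$, Eq.~\eqref{eq:zeta} has two distinct analytic roots $\zeta_\pm$. Let $Z_\pm$ and $Y_\pm$ be the corresponding values of $Z$ and $Y$. At $(2,0)$ we have
\[
\zeta_+=2,\quad\zeta_-=-4,\qquad Z_\pm=\pm3,\qquad \partial_sY_+=18,\quad\partial_sY_-=-36 .
\]
Hence there is an open set $O\subset\{s>0\}$ on which $Z_\pm\ne0$ and $Y_+>0>Y_-$, and on which both maps $(u,s)\mapsto(u,Y_\pm)$ are local diffeomorphisms.

The substitution $\alpha_\pm=\alpha_1+\alpha_2\zeta_\pm$ is invertible on $O$. So
\[
\mathcal B_1\alpha_1+\mathcal B_2\alpha_2=\mathcal B_+\alpha_++\mathcal B_-\alpha_-
\]
for certain differential operators $\mathcal B_\pm$ on $O$. By \eqref{eq:span}, this expression vanishes whenever $\alpha_\pm=s^{-1/2}e^{-u}Z_\pm\,p(u,Y_\pm)$. A polynomial $p$ can have arbitrary finite jets at two distinct points. Thus the jets of $\alpha_+$ and $\alpha_-$ at any point of $O$ can be prescribed independently. It follows that $\mathcal B_\pm=0$, and so $\mathcal B_1=\mathcal B_2=0$.

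Finally, the circular mean of $(v_R^2-v_z^2)J$ is $-\frac14\eta^4v_\varphi^2$. The last two entries of $\mathcal D_1$ are therefore $-\frac14\Delta^3_{2,1}$ and $0$. Hence $\mathcal B_3\Delta^3_{2,1}=0$, and $\mathcal B_3=0$ because $\mathbb A$ has no zero divisors.
\end{proof}

\subsection{Construction of aligned states}
The algebra $\mathbb A$ is a left and right Noetherian domain. It therefore has a skew field of fractions $\mathbb F$, in which any finitely many elements have a common left denominator and a common right denominator \cite[Ch.~1--2]{MR}. We use this to solve an underdetermined linear system algebraically, an idea familiar from Gromov's work \cite[\S2.3.8]{Gro}.

\begin{theorem}[A non-St\"ackel potential]\label{th:axi}
Let $U$ be given by \eqref{eq:U}. Let $\bs K$ be a symmetric polynomial tensor field with simple eigenvalues at some point, invariant under the rotations about the $z$-axis and the reflections in the coordinate planes. Then, for each weight \eqref{eq:weights}, there is a non-degenerate polynomial state aligned with $\bs K$.

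In particular, this holds for the spherical, cylindrical and spheroidal frames.
\end{theorem}

\begin{proof}
The symmetries of $\bs K$ imply that $K_{R\varphi}=K_{z\varphi}=0$, and that
\[
(\alpha,\beta)=\big(K_{Rz}/(Rz),\ K_{RR}-K_{zz}\big)
\]
lies in $\mathcal A^2$. This pair is non-zero, since the eigenvalues of $\bs K$ are simple somewhere. For $f$ as in \eqref{eq:ansatz}, $\bs P_f$ commutes with $\bs K$ if $T(f)$ is a scalar function times $(\alpha,\beta)$.

The involution $z^2\mapsto-(6s+2)-z^2$, $s\mapsto s$ of $\mathcal A$ has fixed ring $\mathcal R$. If $\beta\neq0$, we multiply the pair $(\alpha,\beta)$ by the image of $\beta$ under this involution. We may thus assume that $\beta\in\mathcal R$. The pair then becomes a column $\tau=(\alpha_1,\alpha_2,\beta,0)^T$, whose entries we regard as multiplication operators.

By Lemma \ref{lm:rank}, after clearing denominators on the left, every row over $\mathbb F$ that annihilates all the $\mathcal D_k$ also annihilates $\tau$. So $\tau$ lies in the right $\mathbb F$-span of the $\mathcal D_k$. Clearing denominators on the right, we obtain a finite sum
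\begin{equation}\label{eq:ore}
\tau\,Q=\sum_k\mathcal D_kQ_k,\qquad Q,Q_k\in\mathbb A,\quad Q\neq0 .
\end{equation}

We apply \eqref{eq:ore} to $\phi=e^{-u}(1-u)^Ms^j$ for the first weight, and to $\phi=(1-u)^{M+1/2}s^j$ for the second, where $M$ and $j$ are non-negative integers. The quotient $Q\phi/\phi$ is a polynomial in $(M,j)$, with coefficients depending on $(u,s)$. It is non-zero, since its top-degree part is the principal symbol of $Q$ evaluated at the covector $(-M/(1-u),\,j/s)$. So we can fix $j$ such that $Q\phi\not\equiv0$ for all large $M$.

For large $M$, each $Q_k\phi$ equals $\mu_{2k+1,0}[h_k]$ for some admissible $h_k$. For the first weight, $\mu_{m,0}[e^{-H}H^iL^{2l}]$ is $e^{-u}s^l$ times a polynomial in $u$ of degree exactly $i$, and these functions span $e^{-u}\mathcal R$. For the second weight,
\[
\mu_{m,0}\big[(1-H)_+^{\nu+i}L^{2l}\big]=c\,s^l(1-u)^{\nu+i+l+m+3/2},\qquad c>0,
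\]
while $Q_k\phi$ is a combination of terms $s^l(1-u)^{M'+1/2}$ in which $l$ and $|M'-M|$ are bounded independently of $M$.

With these $h_k$, Eqs.~\eqref{eq:Dk} and \eqref{eq:ore} give
\[
T(f)=(Q\phi)(U,s)\cdot(\alpha,\beta)\qquad\text{on }\Omega .
\]
Hence $[\bs P_f,\bs K]=0$ everywhere. Since $U$ and $s$ are functionally independent, $T(f)\neq0$ at some point $x_0\in\Omega$ with $Rz\ne0$. At $x_0$ the two meridional eigenvalues of $\bs P_f$ are distinct.

Now add $t\,w(H)L^2$ to $f$. This term has a scalar meridional block, so alignment is preserved. It shifts $P_{\varphi\varphi}$, relative to the other two eigenvalues, by
\[
t\,s\int(v_\varphi^4-v_\varphi^2v_R^2)\,w(H)\,\rd v=\tfrac23\,t\,s\int v_\varphi^4\,w(H)\,\rd v .
\]
For all but two values of $t$, the three eigenvalues at $x_0$ are distinct, and Lemma \ref{lm:pos} applies.
\end{proof}

\section{Fourth moments and separability}\label{sec:5}

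In orthogonal coordinates, the Poisson bracket is the sum of the partial brackets
\[
\{\Phi,H\}_i=\partial_i\Phi\,\partial_{p_i}H-\partial_{p_i}\Phi\,\partial_iH .
\]
If $f$ is even in each momentum, all the $\{f,H\}_i$ vanish separately. This is Benenti's separable involution \cite{Ben80}, and it is the mechanism behind the theorem of An and Evans \cite{AE}. The next statement is a truncated form of their argument. We include it to show that our examples are optimal, and claim no priority for it.

\begin{proposition}\label{pr:four}
Let $q$ be separable orthogonal coordinates, and let $f$ be a steady state. Suppose that $\int p^\beta f\,\rd p=0$ whenever $|\beta|\in\{2,4\}$ and some $\beta_l$ is odd. Then the diagonal entries $P_i$ of $\bs P_f$ in the orthonormal coordinate frame satisfy
\[
(P_i-P_j)\,S_{ij}U=0,\qquad i\ne j .
\]
In particular, if $f$ is non-degenerate, the HJ equation separates in $q$ on $\{\rho_f>0\}$.
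\end{proposition}

\begin{proof}
Write $\la\Phi\ra=\int\Phi f\,\rd p$, $y_l=g^lp_l^2$ and $H_i=\partial_iH$. For $\Phi$ polynomial in $p$, stationarity gives $\sum_j\partial_j\la g^jp_j\Phi\ra=\sum_j\la\{\Phi,H\}_j\ra$. Take $\Phi=p_i\Psi$, where $\Psi$ is affine in the $y_l$ with coefficients depending on $q$. The terms with $j\ne i$ vanish by hypothesis, so
\begin{equation}\label{eq:split}
\partial_i\la y_i\Psi\ra=\big\la y_i\,\partial_i\Psi-(\Psi+p_i\partial_{p_i}\Psi)H_i\big\ra .
\end{equation}
For $\Psi=y_j$ this reads $\partial_i\la y_iy_j\ra=\la y_j(\gamma_{ij}y_i-H_i)\ra$. A second application of \eqref{eq:split}, with the index $j$, gives
\[
\partial_j\partial_i\la y_iy_j\ra=\big\la y_iy_j(\gamma_{ij}\gamma_{ji}+\partial_j\gamma_{ij})-y_j\partial_jH_i-(y_i-y_j)\gamma_{ij}H_j+H_iH_j\big\ra .
\]
Exchanging $i$ and $j$ and subtracting, we find
\[
\big\la y_iy_j(\partial_j\gamma_{ij}-\partial_i\gamma_{ji})+(y_i-y_j)S_{ij}H\big\ra=0 .
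\]
The conditions $S_{ij}g^l=0$ imply $S_{ij}H=S_{ij}U$. For $l=j$ and $l=i$ they also give $\partial_j\gamma_{ij}=\gamma_{ij}\gamma_{ji}=\partial_i\gamma_{ji}$. The result follows.
\end{proof}

\section{Examples of aligned states}\label{sec:6}

\subsection{An explicit state in a flattened potential}
Let $U=\frac12(R^2+4z^2)$. This potential does not separate in spherical coordinates, because $\partial_r(r^2U)$ is not a function of $r$ alone. Besides $H$ and $L$, it has the first integrals
\[
I_1=v_z^2+4z^2,\qquad I_2=Rv_Rv_z+z(s-v_R^2-v_\varphi^2).
\]
Consider
\begin{equation}\label{eq:explicit}
g=I_2^2+\tfrac18(4-L^2)\,I_1^2-\big(\tfrac13L^4-\tfrac{19}4L^2+3\big)I_1 .
\end{equation}
We compute the moments of $e^{-H}g$ in units of $(2\pi)^{3/2}e^{-U}$, that is, as means over a standard Gaussian velocity. Only the first term contributes to $P_{Rz}$, which equals $2(s-4)Rz$. The three terms contribute to $P_{RR}-P_{zz}$ the amounts
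\[
-4z^2(s-4),\qquad (s-4)\big(2z^2+\tfrac32\big),\qquad (s-4)\big(2s-\tfrac32\big),
\]
whose sum is $2(s-4)(R^2-z^2)$. Thus the meridional block is a scalar plus $2(s-4)\,x\otimes x$. As at the end of the proof of Theorem \ref{th:axi}, for generic $t$ and large $C$ the function
\[
f=e^{-H}\big(g+tL^2+C(1+H)^5\big)
\]
is a positive, non-degenerate, spherically aligned steady state.

\subsection{Triaxial potentials}

\begin{corollary}\label{cor:tri}
Every harmonic potential in $\RR^3$ with three distinct commensurable frequencies has non-degenerate polynomial states aligned with the spherical frame, and others aligned with the cylindrical frame.
\end{corollary}

\begin{proof}
The tensors \eqref{eq:frames} are invariant under all coordinate reflections, so condition (i) of Theorem \ref{th:res} holds. None of the derivatives of $U$ with respect to a spherical or cylindrical coordinate vanishes identically. At a generic point, $\nabla U$ thus has a non-zero component along each eigenvector, and the eigenvalues are simple. This is condition (ii).
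\end{proof}

\begin{remark}
For the compactly supported states, only the restriction of $U$ to a ball $B\supset\{U\le1\}$ matters. Up to a constant, this restriction is the Newtonian potential of a bounded, non-negative, compactly supported density.

Indeed, the potential of the positive polynomial density $\Delta U/4\pi$ on $B$ is a polynomial inside $B$, and differs from $U$ there by a harmonic polynomial. The latter is produced by a bounded signed density on a concentric shell around $B$. Adding a large uniform density to the shell makes it positive, and changes the potential in $B$ only by a constant.
\end{remark}

\section{Open problems and further perspectives}\label{sec:7}

Our states do not satisfy Poisson's equation. We do not know whether an isolated self-gravitating system can be non-degenerate and spherically aligned without having a spherical potential.

Both constructions use integrable potentials. In a nearly integrable axisymmetric potential, the KAM tori support many bounded, discontinuous solutions of $\{f,H\}=0$. It would be interesting to decide whether a prescribed frame can be realized exactly in that class.

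Finally, Proposition \ref{pr:four} assumes that the coordinates are separable. For arbitrary orthogonal coordinates, we do not know whether the alignment of finitely many moments of a smooth non-degenerate state forces the St\"ackel conditions on the metric.

\appendix
\section{Killing tensors in the proof of Proposition \ref{pr:nonS}}\label{ap:A}

On a connected open subset of $\RR^3$, every Killing tensor is a sum $\bs K_2+\bs K_1+\bs K_0$, where $\bs K_0$ is constant and
\[
\bs K_2(p,p)=G(x\times p,x\times p),\qquad \bs K_1(p,p)=p\cdot A(x\times p),
\]
with a constant symmetric form $G$ and a constant matrix $A$. Let $U_4$ be the quartic part of \eqref{eq:U}, and suppose that $\bs K\,\rd U$ is closed. We treat the three parts in turn, each time using the terms of highest degree.

\textit{Degree two.} The form $\bs K_2\,\rd U_4$ is closed and homogeneous, and it annihilates $x$. By Euler's identity it vanishes. At a generic point, $x\times\nabla U_4$ is a non-zero multiple of $e_\varphi$. So $G(e_\varphi,x\times p)=0$ for all $p$ and all $x$ in the corresponding meridian plane, and $G(e_\varphi,\cdot)=0$ for every $\varphi$. Thus $\bs K_2=b\,\xi\otimes\xi$. Since $\xi\cdot\nabla U=0$, we may subtract this term.

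\textit{Degree one.} Now $\bs K_1\,\rd U_4$ is closed. Let $\Pi$ be a meridian plane or the equatorial plane, with unit normal $\bs n$. The gradient $\nabla U_4$ is tangent to $\Pi$. In Cartesian coordinates $(a_1,a_2)$ on $\Pi$, the function $U_4$ restricts to
\[
V=\tfrac14(a_1^4+\kappa a_1^2a_2^2+a_2^4),\qquad\kappa\in\{2,6\}.
\]
The tensor $\bs K_1$ restricts to $(a_1p_2-a_2p_1)(c\cdot p)$, where $c$ is the projection of $A\bs n$ to $\Pi$. The vectors $c$ for which this planar tensor maps $\rd V$ to a closed form make up a linear space, invariant under a quarter-turn. If this space were non-zero, it would contain both coordinate vectors, and we would have
\[
a_2(V_{11}-V_{22})=3V_2+2a_1V_{12},\qquad a_1(V_{22}-V_{11})=3V_1+2a_2V_{12}.
\]
These imply $3(a_1V_2+a_2V_1)+2(a_1^2+a_2^2)V_{12}=0$, which is false for $a_1,a_2>0$.

So $e_z$ and all horizontal vectors are eigenvectors of $A$. Since $p\cdot(x\times p)=0$, it follows that $\bs K_1(p,p)=\lambda\,p_z\,(\xi\cdot p)$ for some constant $\lambda$. Then $\bs K_1\,\rd U_4=\frac\lambda2R^2\,\partial_zU_4\,\rd\varphi$, which is closed only for $\lambda=0$.

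\textit{Degree zero.} Finally, $\bs K_0\,\rd U_4$ is closed, so $\bs K_0$ commutes with the Hessian of $U_4$. For $i\ne j$, the coefficient of $x_ix_j$ in this Hessian is a non-zero multiple of $e_i\otimes e_j+e_j\otimes e_i$. These three matrices generate the full matrix algebra, so $\bs K_0=a\bs I$.

The tensor $a\bs I+b\,\xi\otimes\xi$ has a repeated eigenvalue at every point, and this excludes orthogonal separation. \qed

\end{document}
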